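# Complete failure of mean-field dynamics without depletion in a weakly shaken double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gertjerenken and Weiss found two nearby initial states of a shaken double-well condensate whose Gross-Pitaevskii trajectories cannot both be correct for up to $10^{12}$ atoms. We prove that in the same two-mode model the discrepancy can be maximal for all large particle numbers $N$. This holds for every initial condensate, all nonzero tunneling and interaction strengths, and arbitrarily small shaking amplitude. A single modulation of the tilt takes the $N$-particle state to one prescribed point of the Bloch sphere and the Gross-Pitaevskii solution to another. The truncated Wigner and Husimi ensembles follow the Gross-Pitaevskii solution, and the gas remains almost completely condensed throughout. The modulation lasts at most $3\ln N/(2\lambda)$, where $\lambda$ is the exponent of any available hyperbolic orbit. A time of order $\ln N$ is necessary.

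## I. Introduction

The Gross-Pitaevskii equation (GPE) describes a Bose-Einstein condensate by a single orbital. In the mean-field limit, where $N\to\infty$ with $N$ times the coupling constant fixed, such a description becomes exact at each fixed time. The standard error bounds grow exponentially with time [1].

Gertjerenken and Weiss [2] showed how slowly this limit can be approached in a shaken double well. They computed two GPE solutions that start close together and separate at a hyperbolic point. Unitarity keeps the corresponding $N$-particle states close for $N$ up to about $10^{12}$, so at least one solution is wrong.

Unstable mean-field motion is generally associated with rapid depletion [3] and with a break time of order $\ln N$ [4,5]. In semiclassical terms, a wave packet spreads along an unstable manifold and becomes macroscopic at the Ehrenfest time $\ln N/(2\lambda)$ [6–8]. Such a failure shows up as a loss of condensate fraction, and it can be repaired by averaging over GPE solutions, as in the truncated Wigner method [9]. The accuracy of these averages in the double well is studied in Refs. [10,11].

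The closest rigorous result known to us is that of Hernández, Ranard and Riedel [12]. For a purpose-built time-dependent Hamiltonian, they obtain an $\hbar$-independent difference between a smooth quantum expectation value and its classical ensemble average at logarithmic times. We borrow their idea of placing a nonlinear step between a stretching stage and its reversal. That idea also appears in the design of cubic phase gates [13].

We show that the quantum and classical outcomes can be *prescribed independently*, so that their difference can take its largest possible value. The only control is a weak modulation of the tilt in the Hamiltonian of Ref. [2]. The result applies to every classical ensemble of width $O(N^{-1/2})$, and the depletion stays small at all times.

Section II introduces the model. Section III gives a time before which no drive has such an effect, and Sec. IV describes what weak drives can do on the mean-field level. The main theorem is stated and proved in Sec. V, and Sec. VI concludes. Two ingredients are proved in the appendices.

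## II. Model

With $\hbar=1$ and up to a constant, the two-mode Hamiltonian [2,14] is

$$
\hat H(t)=-\Omega\hat J_x+\frac{2\Lambda}{N}\hat J_z^2-2\mu(t)\hat J_z . \tag{1}
$$

Here $\hat J_x+i\hat J_y=\hat a_1^\dagger\hat a_2$ and $2\hat J_z=\hat a_1^\dagger\hat a_1-\hat a_2^\dagger\hat a_2$. The tunneling frequency $\Omega\ne0$ and the interaction $\Lambda=N\kappa\neq0$ are fixed.

We also fix a mean tilt $\mu_0$ and an amplitude $\mu_1>0$, which may be arbitrarily small. A *drive* is a piecewise continuous function with

$$
|\mu(t)-\mu_0|\le\mu_1 .
$$

We write $h=2/N$.

Orbitals correspond to points $\mathbf r=(x,y,z)$ of the unit sphere, where $z$ is the population imbalance. The GPE reads

$$
\dot{\mathbf r}=\nabla H_{\rm mf}\times\mathbf r,\qquad H_{\rm mf}=-\Omega x+\Lambda z^2-2\mu(t)z . \tag{2}
$$

Its flow $\Phi_t$ is area preserving, a term that will include preservation of orientation. For drives of bounded duration, the derivatives of $\Phi_t$ of each order are uniformly bounded.

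On the $N$-particle level, the Bloch vector is $\mathbf m=2\langle\hat{\mathbf J}\rangle/N$ and the condensate fraction is $(1+|\mathbf m|)/2$. The atomic coherent state $|\mathbf r\rangle$ has all atoms in the orbital $\mathbf r$.

A *$K$-ensemble for $\mathbf r_0$* is a probability measure $\nu$ on the sphere with

$$
\int|\mathbf r-\mathbf r_0|^2\,d\nu\le K/N . \tag{3}
$$

For a suitable fixed $K$, examples are the single point $\mathbf r_0$, the Gaussian used in truncated Wigner calculations, and the Husimi distribution of $|\mathbf r_0\rangle$.

With $d\mathbf r$ the normalized area, define

$$
\mathsf T(f)=(N+1)\int f(\mathbf r)\,|\mathbf r\rangle\langle\mathbf r|\,d\mathbf r,\qquad \langle f\rangle_\psi=\langle\psi|\mathsf T(f)|\psi\rangle .
$$

Thus $\langle f\rangle_\psi$ is an average over the Husimi distribution of $\psi$. We have $\mathsf T(1)=1$, $\mathsf T(\mathbf r)=2\hat{\mathbf J}/(N+2)$, and

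$$
\|\mathsf T(f)\psi\|^2\le\langle|f|^2\rangle_\psi,\qquad \|\mathsf T(f)\mathsf T(g)-\mathsf T(fg)\|\le C_{f,g}\,h . \tag{4}
$$

The first inequality holds because $\mathsf T(f)$ is a compression of multiplication by $f$. The second is the standard product estimate for fixed smooth $f,g$ [15].

## III. A timescale on which no drive separates the two dynamics

The Husimi distribution obeys an exact second-order equation [16], which we derive in the form needed here. Let $\phi$ be the azimuth, and let $\mathcal L$ denote differentiation along the vector field (2). Comparing Fock matrix elements gives

$$
\hat J_z|\mathbf r\rangle\langle\mathbf r|+|\mathbf r\rangle\langle\mathbf r|\hat J_z=\big[Nz+(1-z^2)\partial_z\big]|\mathbf r\rangle\langle\mathbf r| .
$$

Rotational covariance of $\mathsf T$ and an integration by parts then yield

$$
i[\hat H,\mathsf T(f)]=\mathsf T(\mathcal Lf+h\Lambda\mathcal Rf),\qquad \mathcal R=\big[2z-(1-z^2)\partial_z\big]\partial_\phi . \tag{5}
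$$

The operator $\mathcal R$ has smooth coefficients on the sphere. For a drive of bounded duration, with propagator $U$ and mean-field map $\Phi$, Duhamel's formula therefore gives

$$
\|U^\dagger\mathsf T(f)U-\mathsf T(f\circ\Phi)\|\le Ch\|f\|_{C^2}. \tag{6}
$$

Two solutions of Eq. (2) satisfy

$$
\frac{d}{dt}|\mathbf r-\mathbf r'|^2=-4\Lambda(z-z')(\mathbf r\times\mathbf r')_z\le2|\Lambda|\,|\mathbf r-\mathbf r'|^2, \tag{7}
$$

because $\mathbf r\times\mathbf r'$ is orthogonal to $\mathbf r-\mathbf r'$ and no longer than it.

Start from $|\mathbf r_0\rangle$ and put $f_t(\mathbf r)=|\mathbf r-\Phi_t(\mathbf r_0)|^2$. Since $|\mathcal Rf_t^n|\le C_nf_t^{n-1}$, Eqs. (5) and (7) imply

$$
\frac d{dt}\langle f_t^n\rangle\le2n|\Lambda|\langle f_t^n\rangle+C_nh\langle f_t^{n-1}\rangle .
$$

Initially $\langle f_0^n\rangle\le C_nh^n$, because $|\langle\mathbf r|\mathbf r_0\rangle|^2=(1-f_0/4)^N$. By induction on $n$,

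$$
\langle f_t^n\rangle\le C_n\big(he^{2|\Lambda|t}\big)^n . \tag{8}
$$

By Eqs. (7) and (8), both $\mathbf m(t)$ and the mean of any $K$-ensemble lie within $O(N^{-1/2}e^{|\Lambda|t})$ of $\Phi_t(\mathbf r_0)$. For any drive, a difference of order one thus requires

$$
t\ge\frac{\ln N}{2|\Lambda|}-O(1). \tag{9}
$$

## IV. Steering the mean-field dynamics with a weak drive

The *$d$-jet* of a map at a point is its Taylor expansion there through order $d$, including its value.

**Proposition.**

(i) For every $d\ge1$, any $d$-jet of an area-preserving local map of the sphere is the jet of the mean-field map of some drive.

(ii) Any ordered pair of distinct points can be taken to any other such pair by some drive.

In both cases the duration can be bounded uniformly when the data range over a compact set.

The proof is in Appendix A. By (i), some drive has a hyperbolic fixed point. Repeating this drive shows that, for all parameters, there is a periodic drive with a hyperbolic periodic orbit.

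Fix *any* periodic drive $\mu_*$ with such an orbit. It may be a sinusoidal drive like the one in Ref. [2]. If $\mu_0=0$ and $2|\Lambda|>|\Omega|$, it may also be $\mu_*=0$, whose saddle has exponent

$$
\lambda=\sqrt{|\Omega|\,(2|\Lambda|-|\Omega|)} . \tag{10}
$$

Choose a multiple $\tau$ of the period such that $G=\Phi_\tau$ fixes a point $\mathbf e$ of the orbit and has positive multipliers $\rho^{\pm1}$ there. We write $\rho=e^{\lambda\tau}>1$ and denote the propagator over this time by $U_*$.

Two shears straighten the local stable and unstable manifolds. This gives smooth area-preserving coordinates $(u,s)$, centered at $\mathbf e$, in which

$$
u\circ G=(\rho+w_1)\,u,\qquad s\circ G=(\rho^{-1}+w_2)\,s,\qquad w_1(\mathbf e)=w_2(\mathbf e)=0 . \tag{11}
$$

We extend $u,s,w_1,w_2$ to smooth functions on the sphere and set $\hat u=\mathsf T(u)$ and $\hat s=\mathsf T(s)$.

## V. Independent quantum and mean-field outcomes for very large condensates

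**Theorem.** For every $\varepsilon\in(0,1)$ and $K>0$ there is an $N_0$ with the following property. Let $N\ge N_0$, let $\mathbf r_0,\mathbf r_{\rm qu},\mathbf r_{\rm mf}$ be any three points of the sphere, and let $\nu$ be any $K$-ensemble for $\mathbf r_0$. Then there is a drive of duration

$$
T\le\frac{3\ln N}{2\lambda} \tag{12}
$$

such that, for the initial state $|\mathbf r_0\rangle$,

(a) $|\mathbf m(t)|\ge1-\varepsilon$ for all $0\le t\le T$;

(b) $|\mathbf m(T)-\mathbf r_{\rm qu}|\le\varepsilon$;

(c) $\nu\{\mathbf r:|\Phi_T(\mathbf r)-\mathbf r_{\rm mf}|\le\varepsilon\}\ge1-\varepsilon$.

Outside three windows, whose lengths are bounded independently of $N$, the drive consists of repetitions of $\mu_*$.

Choose the two poles as targets, let $\nu$ be the average of the three examples after Eq. (3), and replace $\varepsilon$ by $\varepsilon/8$. This gives the following consequence.

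**Corollary.** For every initial condensate and all large $N$, some drive obeying Eq. (12) and (a) produces an exact imbalance of at least $1-\varepsilon$. For the same drive, the GPE, the truncated Wigner average and the Husimi average all give at most $-1+\varepsilon$.

The mechanism is as follows. In the quadratures $q,p$ of the initial wave packet, consider a phase $e^{iF(q)}$, where $F$ is a sawtooth with very small height and a large slope $P$. The phase hardly changes the quantum state. Its classical counterpart $p\mapsto p+F'(q)$ shifts nearly the whole ensemble by $P$. We produce this operation with the hyperbolic orbit and then amplify the shift.

### A. Choice of the drive

We may assume $|\mathbf r_{\rm qu}-\mathbf r_{\rm mf}|\ge\varepsilon/2$. Otherwise we move $\mathbf r_{\rm mf}$ by at most $\varepsilon/2$, which is harmless because (c) will be proved with distance $\varepsilon/2$.

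Fix an integer $M\ge10/\varepsilon$ and put $\delta=1/M$. Choose $A\ge1$ so large that two conditions hold:

- Every $K$-ensemble has mass at most $\delta$ outside $|\mathbf r-\mathbf r_0|\le A\sqrt h$.
- Every Gaussian $\pi^{-1/4}e^{-(q-a)^2/2}$ with $|a|\le1$ has $L^2$ norm at most $\delta$ outside $[-A,A]$.

Let $P\ge2(A+4)$ be a constant, to be fixed in Sec. V D. Put $b=\delta/P$ and

$$
\mathcal B=\{q:\operatorname{dist}(q,b\mathbb Z)<b/(3M)\}.
$$

Extend $P(q-b/2)$ periodically from $[0,b)$, and cut it off smoothly inside $\mathcal B$ so that it vanishes near $b\mathbb Z$. The result has modulus at most $\delta/2$. Approximating its second derivative by a polynomial and integrating twice gives a real polynomial $F$ with $F(0)=F'(0)=0$ such that, for $|q|\le A+2$,

$$
|F(q)|\le\delta,\qquad |F'(q)-P|\le1\quad\text{if }q\notin\mathcal B . \tag{13}
$$

Let $D=\max(3,\deg F)$. None of these choices depends on $N$, on $\nu$ or on the three points. All error terms below are uniform in $\nu$ and in the three points.

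Take a right-handed frame $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ with $\mathbf e_3=\mathbf r_0$, and rotate it about $\mathbf e_2$ by the angles $\sqrt h\,jb/M$, $j=0,\dots,M-1$. In each rotated frame put

$$
q=\mathbf e_1\cdot\mathbf r/\sqrt h,\qquad p=\mathbf e_2\cdot\mathbf r/\sqrt h .
$$

On $|\mathbf r-\mathbf r_0|\le A\sqrt h$, the $j$th rotation shifts $q$ by $-jb/M+o(1)$. For large $N$, the $M$ sets $\{q\in\mathcal B\}$ are therefore disjoint in this ball, and one of them has mass at most $\delta$. We fix that frame. The *good* initial conditions, defined by

$$
|\mathbf r-\mathbf r_0|\le A\sqrt h,\qquad q\notin\mathcal B ,
$$

then have $\nu$-mass at least $1-2\delta$.

Let $k$ be the largest integer with $L:=\sqrt h\,\rho^k\le h^{1/D}$. Since $h/L^D\le\rho^D$, the polynomial

$$
g(u)=\frac hL\,F'(u/L)
$$

has bounded coefficients. Also $g(0)=0$. The first four stages of the drive are:

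1. Take $\mathbf e_3$ to $\mathbf e$, with the differential that identifies $(\mathbf e_1\cdot\mathbf r,\mathbf e_2\cdot\mathbf r)$ with $(u,s)$.
2. Apply $\mu_*$ for the time $k\tau$.
3. Apply a drive whose map has the same $2D$-jet at $\mathbf e$ as
$$
(u,s)\mapsto(s+g(u),\,-u). \tag{14}
$$
4. Apply $\mu_*$ for the time $k\tau$.

The jets in stages 1 and 3 range over compact sets. By the Proposition, these stages exist and have bounded duration.

For the remaining stages we use Hartman's theorem [17]: a smooth planar diffeomorphism is $C^1$ conjugate to its linear part near a saddle. Let $(\tilde u,\tilde s)$ be linearizing coordinates for $G$, tangent to $(u,s)$ at $\mathbf e$ and valid for $|\tilde u|,|\tilde s|\le3u_*$.

Let $k'$ be the largest integer with $P\sqrt h\,\rho^{k'}\le u_*$. Let $\mathbf e'$ be the point with $(\tilde u,\tilde s)=(P\sqrt h\,\rho^{k'},0)$.

5. Apply $\mu_*$ for the time $k'\tau$.
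6. Take the pair $(\mathbf e,\mathbf e')$ to $(\mathbf r_{\rm qu},\mathbf r_{\rm mf})$.

We have $\tilde u(\mathbf e')\in[u_*/\rho,u_*]$, so the data of stage 6 lie in a compact set that is independent of $P$. The duration and the Lipschitz constants of that stage are bounded by $C_\varepsilon$. Here and below, $C_\varepsilon$ denotes constants independent of $P$, $F$ and $N$.

The total duration is

$$
T=(2k+k')\tau+O(1)=\Big(\frac32-\frac2D\Big)\frac{\ln N}\lambda+O(1).
$$

This proves Eq. (12) for large $N$.

### B. Mean-field level

Consider an initial condition with $|\mathbf r-\mathbf r_0|\le A\sqrt h$. As long as its orbit is within $O(L)$ of $\mathbf e$, the multipliers in Eq. (11) are $\rho^{\pm1}[1+O(L)]$. Since $kL\to0$, induction on the number of periods shows that the orbit stays within $O(L)$ of $\mathbf e$ during stages 2–4. The Taylor remainder in stage 3 is $O(L^{2D+1})=o(h/L)$.

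We obtain the following values, with an additive error $o(1)$ inside each square bracket:

| After stage | $u$ | $s$ |
|---|---|---|
| 1 | $\sqrt h\,[q]$ | $\sqrt h\,[p]$ |
| 2 | $L\,[q]$ | $(h/L)\,[p]$ |
| 3 | $(h/L)\,[p+F'(q)]$ | $-L\,[q]$ |
| 4 | $\sqrt h\,[p+F'(q)]$ | $-\sqrt h\,[q]$ |

For a good initial condition, Eq. (13) shows that after stage 4

$$
|\tilde u-P\sqrt h|\le(A+4)\sqrt h,\qquad \tilde s=O(\sqrt h).
$$

Stage 5 is linear in these coordinates and stays inside the chart. It ends within $O(A/P)+o(1)$ of $\mathbf e'$. Hence all good initial conditions satisfy

$$
|\Phi_T(\mathbf r)-\mathbf r_{\rm mf}|\le C_\varepsilon A/P+o(1). \tag{15}
$$

### C. $N$-particle level

We use the Holstein-Primakoff map $\iota$ of the chosen frame, defined on $L^2(\mathbb R)$. It sends the $n$th oscillator eigenfunction to the standard eigenvector of $\mathbf e_3\cdot\hat{\mathbf J}$ with eigenvalue $N/2-n$ if $n\le N$, and to zero otherwise. Let $\hat q$ and $\hat p=-i\partial_q$ be the oscillator quadratures.

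Let $W$ denote $\iota$ followed by the propagator of stages 1–4. Appendix B proves the quantum version of the last row of the table.

**Lemma.** For every fixed Schwartz function $\varphi$,

$$
\hat u\,W\varphi=\sqrt h\,W\big(\hat p+F'(\hat q)\big)\varphi+o(\sqrt h),\qquad
\hat s\,W\varphi=-\sqrt h\,W\hat q\varphi+o(\sqrt h) \tag{16}
$$

in norm. At the beginning and end of each period in stages 2 and 4, the Husimi mass of the evolved state outside a ball of radius $o(1)$ about $\mathbf e$ is $O(h^\infty)$.

Here $O(h^\infty)$ means $O(h^n)$ for every $n$.

By convergence of the binomial distribution to the Poisson distribution, $|\mathbf r_0\rangle=\iota\varphi_0+o(1)$ up to a phase. The function $\varphi_0$ is one of $M$ fixed Gaussians centered in $[-1,0]$. Put

$$
\varphi_1=e^{-iF(q)}\varphi_0 .
$$

This is a Schwartz function. By Eq. (13) and the choice of $A$, we have $\|\varphi_1-\varphi_0\|\le3\delta$.

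We now use the unitarity argument of Ref. [2]. Let $\psi(t)$ be the evolution of $\iota\varphi_1$. It stays within $3\delta+o(1)$ of the true state, so the two Bloch vectors differ by at most $6\delta+o(1)$ at all times.

The reason for choosing $\varphi_1$ is the identity $(\hat p+F'(\hat q))\varphi_1=e^{-iF}\hat p\varphi_0$. Together with Eq. (16), it gives

$$
\|\hat uW\varphi_1\|^2+\|\hat sW\varphi_1\|^2\le(2+o(1))\,h .
$$

Equation (4) and the localization in the Lemma now imply, for large $N$,

$$
\langle|\mathbf r-\mathbf e|^2\rangle_{W\varphi_1}\le C_1h, \tag{17}
$$

where $C_1$ is independent of $P$ and $F$.

For stage 5 we need a growth bound with the exact rate $\rho$. Choose $R\ge0$ such that $R^2$ is smooth, equals $u^2+s^2$ near $\mathbf e$, and is positive away from $\mathbf e$. By Eq. (11) and compactness,

$$
R\circ G\le\rho R(1+C_0R)
$$

on the whole sphere. Set

$$
V=\Big(\frac R{1+\beta R}\Big)^2,\qquad\beta=\frac{C_0}{\rho-1}.
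$$

Substitution gives $V\circ G\le\rho^2V$. The function $V$ is of class $C^2$ and is comparable to $|\mathbf r-\mathbf e|^2$. By Eq. (6), every $\chi$ with $\|\chi\|\le1$ satisfies

$$
\langle V\rangle_{U_*\chi}\le\rho^2\langle V\rangle_\chi+Ch .
$$

Starting from Eq. (17), after $j\le k'$ periods we obtain

$$
\langle V\rangle\le C_2h\rho^{2j}\le C_2u_*^2/P^2, \tag{18}
$$

with $C_2$ independent of $P$ and $F$.

Let $\bar{\mathbf r}(t)=\Phi_t(\mathbf e_3)$. This trajectory passes through $\mathbf e$ at all the stroboscopic times considered above and ends at $\mathbf r_{\rm qu}$. Equation (6) extends our bounds to intermediate times and to stages 1, 3 and 6. Therefore

$$
\langle|\mathbf r-\bar{\mathbf r}(t)|^2\rangle_{\psi(t)}\le C_\varepsilon/P^2+o(1),\qquad0\le t\le T .
$$

For the Bloch vector of the true state this gives

$$
\sup_{0\le t\le T}|\mathbf m(t)-\bar{\mathbf r}(t)|\le6\delta+C_\varepsilon/P+o(1). \tag{19}
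$$

### D. End of the proof

Recall that $\delta\le\varepsilon/10$. Choose $P$ so large that $C_\varepsilon A/P\le\varepsilon/5$, and then choose $N_0$ large. Equation (19) gives (a) and (b). Equation (15) gives (c) with distance $\varepsilon/2$, because the good initial conditions have mass at least $1-2\delta$. ∎

## VI. Conclusion

Within three Ehrenfest times, weak shaking can put almost all atoms into one well while the GPE and its usual ensemble averages put them into the other. Compared with Ref. [2], the difference is maximal, persists as $N\to\infty$, and can be produced from every initial condensate.

The condensate fraction stays close to one throughout. Small depletion therefore does not certify the GPE prediction. Neither does a narrow final truncated Wigner distribution that agrees with the GPE. Equation (19) explains why: the condensate follows an exceptional GPE trajectory, from which nearly all members of the ensemble depart.

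By Eq. (9), the order $\ln N$ is optimal. For $\mu_0=0$ and $|\Omega|=|\Lambda|$, Eq. (10) gives $\lambda=|\Lambda|$, and our duration is asymptotically within a factor of three of the lower bound. We have not determined the optimal constant.

The drive is tailored to $N$, to the three points and to the ensemble. We make no claim about purely sinusoidal drives, and we have not estimated $N_0$.

## Appendix A: Proof of the Proposition

We use two standard results for a system with a drift and one control that ranges over a symmetric interval [18]. Both assume the *rank condition*, namely that the Lie algebra generated by the two vector fields spans every tangent space.

- **Krener's theorem.** The set reachable from a point within unit time has nonempty interior. So does the set from which the point is reachable within unit time.
- **Recurrent drift.** If the manifold is connected and the drift is complete and preserves a finite smooth volume, then every point is reachable from every other point.

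Once controllability is known, Krener's theorem bounds the duration on compact sets. To see this, fix a point $c$, an open set $O_-$ from which $c$ is reachable within unit time, and an open set $O_+$ reachable from $c$ within unit time. One fixed drive takes a neighborhood of a given initial point into $O_-$. Another takes $O_+$ onto a neighborhood of a given target. A finite covering gives the bound.

### 1. Points and pairs of points

Consider the Lie algebra generated under the Poisson bracket by $z$ and $-\Omega x+\Lambda z^2-2\mu_0z$. It contains $y$, then $x$, and then $z^2$. In particular, it is invariant under rotations.

For $l\ge1$, the bracket $\{z^2,Y_{l,l}\}$ is a nonzero multiple of the spherical harmonic $Y_{l+1,l}$. By induction, the algebra contains all polynomials modulo constants.

The rank condition on the sphere follows. It also holds for pairs of distinct points:

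- If $\mathbf r'\ne\pm\mathbf r$, rotations supply three directions. The Hamiltonian $(\mathbf n\cdot\mathbf r)^2$ changes $\mathbf r\cdot\mathbf r'$ at the rate $2[\mathbf n\cdot(\mathbf r-\mathbf r')]\,[\mathbf n\cdot(\mathbf r\times\mathbf r')]$. For generic $\mathbf n$ this supplies the fourth.
- If $\mathbf r'=-\mathbf r$, rotations supply the tangent vectors $(\mathbf v,-\mathbf v)$, and quadratic Hamiltonians supply $(\mathbf v,\mathbf v)$.

Both manifolds are connected, and the drift preserves a finite volume on each. Points and pairs are therefore controllable, which proves (ii).

### 2. Jets

The flow acts by composition on the manifold of $d$-jets at the origin of area-preserving maps from $\mathbb R^2$ to the sphere. The rank condition holds there, because polynomials realize every jet of a Hamiltonian. The drift is not recurrent on this manifold, so a further argument is needed. We use a half-space argument familiar from the theory of Lie semigroups [19].

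For the constant tilt $\mu_0$, the function $H_{\rm mf}$ has a nondegenerate extremum $\mathbf r_*$. For $\Lambda>0$, this follows from strict convexity of

$$
-|\Omega|\sqrt{1-z^2}+\Lambda z^2-2\mu_0z ,
$$

whose slope diverges at $z=\pm1$. For $\Lambda<0$, apply the same argument to $-H_{\rm mf}$.

Let $\mathcal G_d$ be the group of area-preserving $d$-jets fixing $\mathbf r_*$. Let $\mathcal S_d\subset\mathcal G_d$ be the semigroup realized by drives that return $\mathbf r_*$ to itself. Since points are controllable, it suffices to prove $\mathcal S_d=\mathcal G_d$.

First, $\mathcal S_d$ has nonempty interior. Krener's theorem gives an open set of reachable jets. Choose one of them and append a drive that returns its image point to $\mathbf r_*$. The resulting open set of jets meets $\mathcal G_d$ in a nonempty relatively open set.

**The case $d=1$.** Here $\mathcal G_1=SL(2,\mathbb R)$. In suitable linear coordinates, waiting at $\mathbf r_*$ realizes all of $SO(2)$. The singular value decomposition shows that $B^{-1}\in SO(2)\,B\,SO(2)$ for every $B\in SL(2,\mathbb R)$. Taking $B$ in the interior of $\mathcal S_1$, we find that the identity is an interior point. Since $\mathcal G_1$ is connected, $\mathcal S_1=\mathcal G_1$.

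**Induction step.** Let $d\ge2$ and suppose $\mathcal S_{d-1}=\mathcal G_{d-1}$. The kernel of $\mathcal G_d\to\mathcal G_{d-1}$ is the vector space $\mathcal P_{d+1}$ of homogeneous Hamiltonians of degree $d+1$ in canonical coordinates $(X,Y)$. It is central among the jets with identity linear part.

The set $\mathcal C=\mathcal S_d\cap\mathcal P_{d+1}$ is an additive semigroup. It has nonempty interior in $\mathcal P_{d+1}$, as one sees by composing an interior element of $\mathcal S_d$ with an element that inverts its $(d-1)$-jet. It suffices to show $\mathcal C=\mathcal P_{d+1}$.

Let $\eta$ be a linear functional that is nonnegative on $\mathcal C$. We claim that $\eta=0$.

For $d=2$, take $a\in\mathcal S_2$ with linear part $-1$. Conjugation by $a$ reverses the sign of a cubic. For every $c\in\mathcal C$ and every $n\ge1$, the element $ac^na$ of $\mathcal C$ thus equals $a^2-nc$. Letting $n\to\infty$ gives $\eta(c)\le0$. Hence $\eta$ vanishes on an open set, and $\eta=0$.

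For $d\ge3$, let $f_1\in\mathcal P_3$ and $f_2\in\mathcal P_d$. Choose $a_i,a_i'\in\mathcal S_d$ that agree, modulo $\mathcal P_{d+1}$, with the time-one maps of $f_i$ and $-f_i$, respectively. By centrality,

$$
a_1^n\,a_2^n\,(a_1')^n\,(a_2')^n=\pm n^2\{f_1,f_2\}+O(n)
$$

as an element of $\mathcal C$, with a sign fixed by convention. Since $f_1$ may be replaced by $-f_1$, the functional $\eta$ vanishes on all such brackets. Brackets with $X^3$ give every monomial divisible by $X^2$, and brackets with $Y^3$ give every monomial divisible by $Y^2$. These span $\mathcal P_{d+1}$, so $\eta=0$.

It follows that the convex cone generated by $\mathcal C$ is the whole space. Let $\mathcal C$ contain a ball of radius $r$ about $c_0$, and write $-c_0=\sum_it_ic_i$ with $t_i\ge0$ and $c_i\in\mathcal C$. Then $\mathcal C$ contains the ball of radius $nr$ about

$$
nc_0+\sum_i\lfloor nt_i\rfloor c_i .
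$$

These centers stay bounded as $n\to\infty$. Hence $\mathcal C=\mathcal P_{d+1}$, which completes the induction. ∎

## Appendix B: Proof of the Lemma

Set

$$
\alpha=\frac1{4D^2},\qquad\xi=h^{1/2-\alpha},\qquad\ell=\xi\rho^k=Lh^{-\alpha}.
$$

Since $D\ge3$ and $L$ is comparable to $h^{1/D}$, we have

$$
k\ell h^{-\alpha D}\to0,\qquad\ell^{2D+1}=O(h),\qquad\sup_{|u|\le C\ell}|g(u)|=O\big(h^{1-5/(4D)}\big)=o(\xi). \tag{B1}
$$

Constants in this appendix may depend on $F$ and $\varphi$.

### 1. The initial state

In the Husimi distribution of the $n$th basis state, $|\mathbf r-\mathbf e_3|^2/4$ has a beta distribution with parameters $n+1$ and $N-n+1$. Its $j$th moment is at most $[(n+j)/N]^j$. The operators $\mathsf T(|\mathbf r-\mathbf e_3|^{2j})$ are diagonal in this basis, and the oscillator coefficients of a Schwartz function decay faster than any power. Hence

$$
\langle|\mathbf r-\mathbf e_3|^{2j}\rangle_{\iota\varphi}\le C_jh^j . \tag{B2}
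$$

The operator $(\mathbf e_1+i\mathbf e_2)\cdot\hat{\mathbf J}$ lowers $n$ with matrix element $\sqrt{n(N-n+1)}$. Comparing with the oscillator annihilation operator gives

$$
\mathsf T(\mathbf e_1\cdot\mathbf r)\,\iota\varphi=\sqrt h\,\iota\hat q\varphi+O(h),\qquad
\mathsf T(\mathbf e_2\cdot\mathbf r)\,\iota\varphi=\sqrt h\,\iota\hat p\varphi+O(h).
$$

Let $U_1$ and $U_3$ be the propagators of stages 1 and 3. The pullbacks of $u$ and $s$ under stage 1 differ from $\mathbf e_1\cdot\mathbf r$ and $\mathbf e_2\cdot\mathbf r$ by $O(|\mathbf r-\mathbf e_3|^2)$. Equations (4), (6) and (B2) therefore give

$$
\hat uU_1\iota\varphi=\sqrt h\,U_1\iota\hat q\varphi+O(h),\qquad
\hat sU_1\iota\varphi=\sqrt h\,U_1\iota\hat p\varphi+O(h). \tag{B3}
$$

### 2. Localization

Let $U$ and $\Phi$ belong to a drive of bounded, possibly zero, duration. Suppose that $|f_1|,|f_2|\le1$ and that $f_2$ vanishes on the $\xi$-neighborhood of $\Phi(\{f_1\neq0\})$. Then, uniformly in these data,

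$$
\|\mathsf T(f_2)\,U\,\mathsf T(f_1)\|=O(h^\infty). \tag{B4}
$$

Indeed, if $f_1(\mathbf r)\ne0$, Eqs. (4) and (8) and Markov's inequality give $\|\mathsf T(f_2)U|\mathbf r\rangle\|^2\le C_nh^{2\alpha n}$ for every $n$. Integration over $\mathbf r$ costs only a factor $N+1$.

Divide stages 1–4 into $2k+2$ steps: stage 1, stage 3, and the individual periods. Let $\mathcal A_0$ be the ball of radius $\xi$ about $\mathbf e_3$. Let $\mathcal A_{j+1}$ be the $\xi$-neighborhood of the image of $\mathcal A_j$ under the next step.

Within distance $O(\ell)$ of $\mathbf e$, one period followed by a displacement of size $\xi$ obeys

$$
|u'|\le\rho(1+C\ell)|u|+C\xi,\qquad|s'|\le\rho^{-1}(1+C\ell)|s|+C\xi .
$$

Since $k\ell\to0$, induction gives the following bounds on these sets:

- After $j$ periods of stage 2, $|u|\le C\xi\rho^j$ and $|s|\le C\xi$.
- After stage 3, Eqs. (14) and (B1) give $|u|\le C\xi$ and $|s|\le C\ell$.
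- After $j$ periods of stage 4, $|u|\le C\xi\rho^j$ and $|s|\le C\ell$.

Thus every $\mathcal A_j$ with $j\ge1$ lies within $C\ell$ of $\mathbf e$.

By Eqs. (B2) and (B4), we can insert the contraction $\mathsf T(1_{\mathcal A_j})$ initially and after each step. The total error is $O(kh^\infty)=O(h^\infty)$.

Call a family of vectors *localized* if, for some $C$, its Husimi mass outside the ball of radius $C\ell$ about $\mathbf e$ is $O(h^\infty)$. Applying Eq. (B4) with $U=1$ shows that the evolved state is localized after every step, uniformly in the step. This proves the second assertion of the Lemma.

Equations (4) and (B4) also give the following rule. If $\chi$ is localized and has bounded norm, and $f$ is bounded, then $\mathsf T(f)\chi$ is localized and

$$
\|\mathsf T(f)\chi\|\le\sup_{|\mathbf r-\mathbf e|\le C\ell}|f(\mathbf r)|\;\|\chi\|+O(h^\infty). \tag{B5}
$$

### 3. Transport of the quadratures

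Let $\chi$ be localized, with bounded norm. Equations (4), (6) and (11) give

$$
\hat uU_*\chi=U_*\big[\rho+\mathsf T(w_1)\big]\hat u\chi+O(h),
$$

and similarly for $\hat s$. Applying Eq. (B5) to $\hat u\chi$ and $\hat s\chi$, we get

$$
\|\hat uU_*\chi-\rho U_*\hat u\chi\|\le C\ell\|\hat u\chi\|+Ch,
$$

$$
\|\hat sU_*\chi-\rho^{-1}U_*\hat s\chi\|\le C\ell\|\hat s\chi\|+Ch .
$$

Now let $\chi$ be the state at the beginning of stage 2 or stage 4. Since $k\ell\to0$, iteration gives, for $j\le k$,

$$
\|\hat uU_*^j\chi\|\le C\rho^j(\|\hat u\chi\|+h),\qquad \|\hat sU_*^j\chi\|\le C(\rho^{-j}\|\hat s\chi\|+h).
$$

Summing the errors of the individual periods yields

$$
\begin{aligned}
\|\hat uU_*^k\chi-\rho^kU_*^k\hat u\chi\|&\le C\rho^k\big(k\ell\|\hat u\chi\|+h\big),\\
\|\hat sU_*^k\chi-\rho^{-k}U_*^k\hat s\chi\|&\le C\big(\rho^{-k}k\ell\|\hat s\chi\|+h\big).
\end{aligned} \tag{B6}
$$

**Stage 2.** Put $W_2=U_*^kU_1\iota$. Equations (B3) and (B6), together with $\sqrt h\le L\le\ell$, give

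$$
(\hat u/L)W_2\varphi=W_2\hat q\varphi+O(k\ell),\qquad(L\hat s/h)W_2\varphi=W_2\hat p\varphi+O(k\ell). \tag{B7}
$$

For $n\le D$, write

$$
(\hat u/L)^nW_2\varphi-W_2\hat q^n\varphi=\sum_{j=0}^{n-1}(\hat u/L)^j\big[(\hat u/L)W_2-W_2\hat q\big]\hat q^{\,n-1-j}\varphi .
$$

In each term, the vector to the right of $(\hat u/L)^j$ is localized and has norm $O(k\ell)$. By Eq. (B5), each factor $\hat u/L$ increases the norm by at most a factor $Ch^{-\alpha}$, up to $O(h^\infty)$. By Eq. (B1), the sum tends to zero. Therefore

$$
g(\hat u)W_2\varphi=(h/L)\big[W_2F'(\hat q)\varphi+o(1)\big]. \tag{B8}
$$

**Stage 3.** On localized states, the Taylor remainder of the map in stage 3 contributes $O(\ell^{2D+1})=O(h)$. Since $g$ has bounded coefficients, Eqs. (4) and (6) give

$$
\hat uU_3\chi=U_3[\hat s+g(\hat u)]\chi+O(h),\qquad\hat sU_3\chi=-U_3\hat u\chi+O(h).
$$

Because $h=o(h/L)$, Eqs. (B7) and (B8) imply

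$$
\hat uU_3W_2\varphi=(h/L)\big[U_3W_2(\hat p+F'(\hat q))\varphi+o(1)\big],
$$

$$
\hat sU_3W_2\varphi=-L\big[U_3W_2\hat q\varphi+o(1)\big].
$$

**Stage 4.** Apply Eq. (B6) to $\chi=U_3W_2\varphi$. We have

$$
\rho^k\,h/L=\rho^{-k}L=\sqrt h,\qquad \rho^kh=L\sqrt h=o(\sqrt h).
$$

Since $W=U_*^kU_3W_2$, this gives Eq. (16). ∎
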